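\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Co}{C^\infty_{\mathrm{o}}}
\newcommand{\Uo}{U_{\mathrm{o}}}
\newcommand{\Wo}{\overline W^{1,\mathbf{p}}_{\mathrm{o}}}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of existence]{A short proof of existence for doubly nonlinear anisotropic evolution equations}
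\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vestberg's existence theorem for doubly nonlinear anisotropic evolution equations with time-dependent Dirichlet data. The solution is the limit of a finite-dimensional implicit scheme. Strong convergence follows from Rellich's theorem at a fixed time, with no estimate for translates or time derivatives. The argument is the same for all exponents and all open sets, so it also solves the Cauchy problem. The vector field need not be strictly monotone, and the boundary data need not be bounded.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent We study the solvability of the equation
\begin{align}\label{eq:pde}
\partial_t(|u|^{\alpha-1}u)-\nabla\cdot A(x,t,u,\nabla u)=f\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{align}
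where $\Omega\subset\R^N$ is open and $0<T<\infty$. Throughout, $A$ is a Carath\'eodory vector field, that is, measurable in $(x,t)$ and continuous in the other variables. For a.e.\ $(x,t)$ and all $s\in\R$ and $\xi,\eta\in\R^N$ we require
\begin{gather}
A(x,t,s,\xi)\cdot\xi\geq\Lambda^{-1}P(\xi)-\tilde a(x,t),\qquad\text{where } P(\xi):=\sum_{i=1}^N|\xi_i|^{p_i},\label{cond:coercive}\\
|A_i(x,t,s,\xi)|\leq\Lambda\big(P(\xi)+\tilde b(x,t)\big)^{\frac{p_i-1}{p_i}},\qquad i=1,\dots,N,\label{cond:growth}\\
\big(A(x,t,s,\xi)-A(x,t,s,\eta)\big)\cdot(\xi-\eta)\geq0,\label{cond:monotone}
\end{gather}
with $\Lambda>0$ and $0\leq\tilde a,\tilde b\in L^1(\Omega_T)$. The exponents $\alpha>0$ and $p_i>1$ are arbitrary. The basic example is $A_i=|\xi_i|^{p_i-2}\xi_i$.

For this example with zero boundary values, existence is due to Sango \cite{Sa}. Vestberg \cite[Theorems 2.5 and 2.6]{Ve} treated general strictly monotone fields. He solved the Cauchy--Dirichlet problem on bounded sets with bounded time-dependent boundary values, and then the Cauchy problem on $\R^N$. We prove one statement that contains both of his existence theorems. The comparison principle of \cite{Ve} is independent of them, and we do not revisit it. For further anisotropic equations see \cite{NaPeVe}, and for a variational approach to doubly nonlinear problems see \cite{BoDuMaSc}.

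The proof in \cite{Ve} regularizes the nonlinearity under the time derivative and solves a Galerkin system of ODEs. It obtains compactness from estimates for translates in space and time, continuity in time from exponential mollification and a density theorem, and the limiting flux from pointwise convergence of the gradients. The ranges $\alpha<1$ and $\alpha\geq1$ need different estimates, and $\R^N$ needs a second limit process. In the isotropic theory, too, much of the work goes into compactness in space-time. One estimates time translates, as Alt and Luckhaus \cite{AlLu} do, or proves a nonlinear lemma of Aubin--Lions type \cite{Ma,Mo,AnCaMo}. The argument closest to ours is that of Droniou and Eymard \cite{DrEy}, who treat a large family of fully discrete schemes for isotropic monotone fields, with Lipschitz nonlinearities and zero boundary values. Their tools include discrete versions of the Ascoli--Arzel\`a and Aubin--Simon theorems.

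Our main simplification is that no compactness theorem in space-time is needed. The discrete equation itself shows that the approximations of $|u|^{\alpha-1}u$ converge weakly at \emph{every} time, and we take this limit as the definition of $u$. The initial value and the value at time $T$ then need no identification. At a fixed time, any subsequence supplied by Rellich's theorem can only converge to the function already defined, because $s\mapsto|s|^{\alpha-1}s$ is continuous and injective. Dominated convergence turns this into strong convergence in space-time. The rest follows from Minty's trick and a single convexity inequality, which gives the solvability of the scheme, the a priori bound, the energy identity and the continuity in time.

The ingredients have the following sources. Implicit time stepping and the convexity inequality go back to Raviart \cite{Ra} and to Alt and Luckhaus \cite{AlLu}, who also discretize in space and include the boundary values in the energy. Lemma \ref{lem:identity} is a version of their integration by parts formula. We owe to \cite{DrEy} the way of obtaining it at every time, by lower semicontinuity and reversal of time. For equations that are linear in $\partial_tu$, the use of weak convergence at each time together with time-dependent subsequences comes from Landes and Mustonen \cite{LaMu} and Hirano \cite{Hi}; see also \cite{KaRu} and, for a fully discrete scheme, \cite{BaRu}. What we add is the observation that this last idea replaces the entire compactness argument for \eqref{eq:pde}.

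\section{Setting and main results}\label{sec:setting}

We first fix the function spaces and the notion of solution. A prime denotes the conjugate exponent, and $\norm{\cdot}_r$ is the norm of $L^r(\Omega)$. We write
\[
q:=\alpha+1,\qquad\beta(s):=|s|^{\alpha-1}s,\qquad\ip{y}{z}:=\int_\Omega y\cdot z\dd x,
\]
the last for both scalar and vector valued functions. Since $|\beta(s)|^{q'}=|s|^q$, the map $\beta$ is a bijection from $L^q(\Omega)$ onto $L^{q'}(\Omega)$. Let $L^{\bp}:=\prod_iL^{p_i}(\Omega_T)$, with dual $L^{\bp'}:=\prod_iL^{p_i'}(\Omega_T)$, and set
\[
U:=\{v\in L^q(\Omega_T)\,|\,\nabla v\in L^{\bp}\},\qquad\norm{v}_U:=\norm{v}_{L^q(\Omega_T)}+\sum_{i=1}^N\norm{\partial_iv}_{L^{p_i}(\Omega_T)}.
\]
Let $\Uo$ be the closure of $\Co(\Omega_T)$ in $U$, and let $V\subset L^q(\Omega)$ be the closure of $\Co(\Omega)$ in the norm $\norm{z}_q+\sum_i\norm{\partial_iz}_{p_i}$. These are closed subspaces of products of Lebesgue spaces, hence separable and reflexive. H\"older's inequality in time gives $\Uo\subset L^1(0,T;V)$. Also, $\Uo$ contains $\chi_I(t)\varphi(x)$ for every interval $I\subset(0,T)$ and every $\varphi\in\Co(\Omega)$, as one sees by approximating $\chi_I$.

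The data are assumed to satisfy
\begin{align}\label{cond:data}
u_0\in L^q(\Omega),\qquad g\in U,\qquad\partial_tg\in L^q(\Omega_T),\qquad f\in L^{q'}(\Omega_T).
\end{align}
We use the representative $g\in C([0,T];L^q(\Omega))$, for which $g(t)-g(s)=\int_s^t\partial_tg\dd r$.

\begin{defin}\label{def:solution}
A solution of \eqref{eq:pde} with initial value $u_0$ and boundary values $g$ is a function $u\in C([0,T];L^q(\Omega))$ such that $u(0)=u_0$, $u-g\in\Uo$ and
\begin{align}\label{eq:weak}
\iint_{\Omega_T}A(x,t,u,\nabla u)\cdot\nabla\psi-\beta(u)\partial_t\psi\dd x\dd t=\iint_{\Omega_T}f\psi\dd x\dd t\quad\text{for all }\psi\in\Co(\Omega_T).
\end{align}
\end{defin}

\begin{theo}\label{thm:main}
Let $\Omega\subset\R^N$ be any open set, and assume \eqref{cond:coercive}--\eqref{cond:monotone} and \eqref{cond:data}. Then a solution in the sense of Definition \ref{def:solution} exists.
\end{theo}

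To recover the statements of \cite{Ve}, we recall the spaces used there for bounded $\Omega$. The space $\Wo(\Omega)$ is the closure of $\Co(\Omega)$ in the norm $\norm{z}_1+\sum_i\norm{\partial_iz}_{p_i}$, and
\begin{align*}
L^{\bp}(0,T;W^{1,\bp}(\Omega))&=\{v\in L^1(0,T;W^{1,1}(\Omega))\,|\,\nabla v\in L^{\bp}\},\\
L^{\bp}(0,T;\Wo(\Omega))&=\{v\in L^1(0,T;\Wo(\Omega))\,|\,\nabla v\in L^{\bp}\}.
\end{align*}
For strictly monotone $A$, the two parts below are Theorems 2.5 and 2.6 of \cite{Ve}.

\begin{cor}\label{cor:Ve}
Assume \eqref{cond:coercive}--\eqref{cond:monotone}, and let $u_0\in L^{\alpha+1}(\Omega)$ and $f\in L^{\frac{\alpha+1}{\alpha}}(\Omega_T)$.
\begin{enumerate}[(i)]
\item Let $\Omega$ be bounded, $g\in L^\infty(\Omega_T)\cap L^{\bp}(0,T;W^{1,\bp}(\Omega))$ and $\partial_tg\in L^{\alpha+1}(\Omega_T)$. Then \eqref{eq:weak} has a solution $u\in L^{\bp}(0,T;W^{1,\bp}(\Omega))\cap C([0,T];L^{\alpha+1}(\Omega))$ with $u(0)=u_0$ and $u-g\in L^{\bp}(0,T;\Wo(\Omega))$.
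\item Let $\Omega=\R^N$. Then \eqref{eq:weak} has a solution $u\in C([0,T];L^{\alpha+1}(\R^N))$ with $u(0)=u_0$ which is a limit in $U$ of smooth compactly supported functions.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the boundedness of $\Omega$ gives $g\in U$ and continuous inclusions $V\subset\Wo(\Omega)\subset W^{1,1}(\Omega)$. Hence $\Uo\subset L^{\bp}(0,T;\Wo(\Omega))\subset L^{\bp}(0,T;W^{1,\bp}(\Omega))$, and Theorem \ref{thm:main} gives the claim. For (ii), take $g=0$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Besides basic integration theory and weak compactness, we use the following textbook facts, in which $1<r<\infty$.
\begin{itemize}
\item (Brouwer; see \cite[Ch.~1, Lemme 4.3]{Li}.) If $X$ is a finite-dimensional normed space, $R:X\to X^*$ is continuous, and $R(z)[z]>0$ whenever $\norm{z}$ is large, then $R$ has a zero.
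\item (Rellich.) For a ball $B$, the inclusion $W^{1,1}(B)\subset L^1(B)$ is compact.
\item (Radon--Riesz.) In $L^r$, weak convergence and convergence of the norms imply strong convergence.
\item (Pettis.) A weakly continuous map $[0,T]\to L^r(\Omega)$ is strongly measurable, so it may be viewed as a measurable function on $\Omega_T$.
\item If a sequence converges both weakly in $L^r$ and a.e., then the two limits agree.
\end{itemize}

\subsection{Algebraic quantities and estimates}
We absorb the boundary values into the vector field. Suppressing the variables $(x,t)$, we put
\[
A^g(s,\xi):=A(x,t,g+s,\nabla g+\xi).
\]
This is again a Carath\'eodory field satisfying \eqref{cond:monotone}.

\begin{lem}\label{lem:shift}
There are constants $c,C>0$ and a function $0\leq m\in L^1(\Omega_T)$ such that
\begin{align}\label{est:shift}
A^g(s,\xi)\cdot\xi\geq cP(\xi)-m,\qquad|A^g_i(s,\xi)|^{p_i'}\leq CP(\xi)+m.
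\end{align}
\end{lem}

\begin{proof}
Let $\eta=\nabla g+\xi$. By \eqref{cond:growth}, $|A^g_i|^{p_i'}\leq C(P(\eta)+\tilde b)$. Hence \eqref{cond:coercive} and Young's inequality give
\[
A^g\cdot\xi=A^g\cdot\eta-A^g\cdot\nabla g\geq\tfrac1\Lambda P(\eta)-\tilde a-\tfrac1{2\Lambda}\big(P(\eta)+\tilde b\big)-CP(\nabla g).
\]
Now use $P(\xi)\leq C(P(\eta)+P(\nabla g))$, $P(\eta)\leq C(P(\xi)+P(\nabla g))$ and $P(\nabla g)\in L^1(\Omega_T)$.
\end{proof}

The energy of $z\in L^q(\Omega)$ at time $t$ is
\[
E(t,z):=\tfrac1{q'}\norm{z}_q^q-\ip{\beta(z)}{g(t)}.
\]
By H\"older's inequality,
\begin{align}\label{est:E-below}
E(t,z)\geq\tfrac1{q'}\norm{z}_q^q-\norm{z}_q^{q-1}\max_{0\leq s\leq T}\norm{g(s)}_q.
\end{align}

\begin{lem}\label{lem:E}
For $y,z\in L^q(\Omega)$ and $0\leq s\leq t\leq T$,
\begin{align}\label{est:convex}
E(t,z)-E(s,y)\leq\ip{\beta(z)-\beta(y)}{z-g(t)}-\int_s^t\ip{\beta(y)}{\partial_tg}\dd r.
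\end{align}
If $s_j\to t$ and $\beta(z_j)\wto\beta(z)$ in $L^{q'}(\Omega)$, then $E(t,z)\leq\liminf_jE(s_j,z_j)$. If in addition $E(s_j,z_j)\to E(t,z)$, then $z_j\to z$ in $L^q(\Omega)$.
\end{lem}

\begin{proof}
The terms containing $g$ cancel in \eqref{est:convex}, and what remains is Young's inequality $\ip{\beta(y)}{z}\leq\frac1{q'}\norm{y}_q^q+\frac1q\norm{z}_q^q$.

Next, $\ip{\beta(z_j)}{g(s_j)}\to\ip{\beta(z)}{g(t)}$ and $\norm{z_j}_q^q=\norm{\beta(z_j)}_{q'}^{q'}$. So the second claim is the weak lower semicontinuity of the norm. If the energies converge, then $\beta(z_j)\to\beta(z)$ in $L^{q'}(\Omega)$ by the Radon--Riesz theorem. Finally, $\beta^{-1}:L^{q'}(\Omega)\to L^q(\Omega)$ is continuous by dominated convergence.
\end{proof}

\subsection{Energy identity and time continuity of solutions}
We work with the equation integrated in time, so that the test functions depend only on $x$.

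\begin{lem}\label{lem:identity}
Let $u:[0,T]\to L^q(\Omega)$ be such that $\beta(u)$ is weakly continuous in $L^{q'}(\Omega)$ and $v:=u-g\in U\cap L^1(0,T;V)$. Suppose that $\cA\in L^{\bp'}$ and
\begin{align}\label{eq:integrated}
\ip{\beta(u(t))-\beta(u(0))}{\varphi}=\int_0^t\ip{f}{\varphi}-\ip{\cA}{\nabla\varphi}\dd s\quad\text{for all }t\in[0,T],\ \varphi\in V.
\end{align}
Then $u\in C([0,T];L^q(\Omega))$, and for every $\tau\in[0,T]$,
\begin{align}\label{eq:identity}
E(\tau,u(\tau))-E(0,u(0))=\int_0^\tau\ip{f}{v}-\ip{\cA}{\nabla v}-\ip{\beta(u)}{\partial_tg}\dd t.
\end{align}
\end{lem}

\begin{proof}
By weak continuity and Lemma \ref{lem:E}, the function $e(t):=E(t,u(t))$ is bounded and lower semicontinuous. For $0<h<\tau$ write $t^-:=\max\{t-h,0\}$ and $[F]_h(t):=\frac1h\int_{t^-}^tF\dd s$. For a.e.\ $t$ we may use $\varphi=v(t)$ in \eqref{eq:integrated} at the times $t$ and $t^-$. Then \eqref{est:convex} gives
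\[
\frac{e(t)-e(t^-)}{h}\leq\ip{[f]_h(t)}{v(t)}-\ip{[\cA]_h(t)}{\nabla v(t)}-\ip{\beta(u(t^-))}{[\partial_tg]_h(t)}.
\]
Integrate over $(0,\tau)$ and let $h\to0$. The integral on the left equals $\frac1h\int_{\tau-h}^\tau e\dd t-e(0)$, and its lower limit is at least $e(\tau)-e(0)$. The integral on the right tends to the right-hand side of \eqref{eq:identity}, because Steklov averages and translates converge in $L^r$ for $r<\infty$. This proves ``$\leq$'' in \eqref{eq:identity}.

The functions $u(\tau-t)$, $g(\tau-t)$, $-f(\tau-t)$ and $-\cA(\tau-t)$ satisfy the same hypotheses on $[0,\tau]$. For them both sides of \eqref{eq:identity} change sign, which proves ``$\geq$''. Thus $e$ is continuous, and so is $u$ by the last part of Lemma \ref{lem:E}.
\end{proof}

\section{Existence of solutions}\label{sec:existence}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Choose a sequence in $\Co(\Omega)$ that is dense in $V$, and hence in $L^q(\Omega)$. Let $V_n$ be the span of its first $n$ terms.

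\medskip
\noindent\textbf{Step 1: The discrete problem.}
Fix $n\geq1$, and put $t_k:=kT/n$ and $I_k:=(t_{k-1},t_k]$. Starting from $u^0:=u_0$, we find for $k=1,\dots,n$ a function $u^k=g(t_k)+v^k$ with $v^k\in V_n$ such that
\begin{align}\label{eq:scheme}
\ip{\beta(u^k)-\beta(u^{k-1})}{\varphi}=\int_{I_k}\ip{f}{\varphi}-\ip{A^g(v^k,\nabla v^k)}{\nabla\varphi}\dd t\quad\text{for all }\varphi\in V_n.
\end{align}
Indeed, given $u^{k-1}$, let $R(z)[\varphi]$ be the left-hand side minus the right-hand side, with $z\in V_n$ in place of $v^k$. The map $R:V_n\to V_n^*$ is continuous by \eqref{est:shift} and dominated convergence. Put $\rho:=\norm{g(t_k)+z}_q$. Using \eqref{est:convex} with $s=t=t_k$, together with \eqref{est:shift} and \eqref{est:E-below}, we get
\begin{align*}
R(z)[z]&\geq E(t_k,g(t_k)+z)-E(t_k,u^{k-1})-\norm{m}_{L^1(\Omega_T)}-\norm{z}_q\int_{I_k}\norm{f}_{q'}\dd t\\
&\geq\tfrac1{q'}\rho^q-C(1+\rho+\rho^{q-1}),
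\end{align*}
with $C$ independent of $z$. Since $q>1$, this is positive when $\norm{z}_q$ is large. By Brouwer's theorem $R$ has a zero $v^k$.

Define step functions on $(0,T]$ by
\[
v_n(t):=v^k,\qquad\overline u_n(t):=u^k,\qquad\underline u_n(t):=u^{k-1}\qquad\text{for }t\in I_k,
\]
and set $\cA_n:=A^g(v_n,\nabla v_n)$. Note that $v_n\in\Uo$.

\medskip
\noindent\textbf{Step 2: The energy estimate.}
Take $\varphi=v^k=u^k-g(t_k)$ in \eqref{eq:scheme}, apply \eqref{est:convex} and sum over the time steps. For $0\leq k\leq n$ this gives
\begin{align}\label{est:discrete-energy}
E(t_k,u^k)-E(0,u_0)\leq\int_0^{t_k}\ip{f}{v_n}-\ip{\cA_n}{\nabla v_n}-\ip{\beta(\underline u_n)}{\partial_tg}\dd t.
\end{align}
From here on, constants do not depend on $n$, $k$ or $t$. Let $M:=\max_{0\leq k\leq n}\norm{u^k}_q$. Then $\norm{v_n(t)}_q\leq M+C$ and $\norm{\beta(\underline u_n(t))}_{q'}\leq M^{q-1}$. So \eqref{est:discrete-energy}, \eqref{est:shift} and \eqref{est:E-below} yield
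\[
\tfrac1{q'}\norm{u^k}_q^q+c\int_0^{t_k}\!\!\int_\Omega P(\nabla v_n)\dd x\dd t\leq C(1+M+M^{q-1}).
\]
Choosing $k$ with $\norm{u^k}_q=M$ shows that $M\leq C$. Choosing $k=n$ then shows that $(v_n)$ is bounded in $\Uo$. By \eqref{est:shift}, $(\cA_n)$ is bounded in $L^{\bp'}$, and we pass to a subsequence along which $\cA_n\wto\cA$ in $L^{\bp'}$.

\medskip
\noindent\textbf{Step 3: Weak convergence at every time.}
Summing \eqref{eq:scheme} gives
\[
\ip{\beta(u^k)-\beta(u_0)}{\varphi}=\int_0^{t_k}\ip{f}{\varphi}-\ip{\cA_n}{\nabla\varphi}\dd s,\qquad\varphi\in V_n.
\]
Fix $t\in(0,T]$ and $\varphi\in\bigcup_jV_j$, and let $k$ vary with $n$ so that $t_k\to t$. Then $\chi_{(0,t_k)}\nabla\varphi\to\chi_{(0,t)}\nabla\varphi$ in $L^{\bp}$, so the right-hand side tends to that of \eqref{eq:integrated}. These $\varphi$ are dense in $L^q(\Omega)$, and $\norm{\beta(u^k)}_{q'}\leq C$. Therefore, with no further extraction, $\beta(u^k)$ converges weakly in $L^{q'}(\Omega)$ to a limit that depends only on $t$. We \emph{define} $u(t)\in L^q(\Omega)$ by calling this limit $\beta(u(t))$, and we set $u(0):=u_0$. In particular,
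\begin{align}\label{lim:every-time}
\beta(\overline u_n(t))\wto\beta(u(t))\quad\text{and}\quad\beta(\underline u_n(t))\wto\beta(u(t))\qquad\text{for every }t\in(0,T].
\end{align}
We have $\norm{u(t)}_q\leq C$, and by density \eqref{eq:integrated} holds for all $\varphi\in V$. These two facts show that $\beta(u)$ is weakly continuous in $L^{q'}(\Omega)$. Hence $u$ and $v:=u-g$ are measurable on $\Omega_T$.

\medskip
\noindent\textbf{Step 4: Strong convergence and boundary values.}
Fix a ball $B\subset\Omega$ and $\varepsilon>0$, and consider the uniformly bounded functions
\[
d_n(t):=\Big(\norm{v_n(t)-v(t)}_{L^1(B)}-\varepsilon\norm{\nabla v_n(t)}_{L^1(B)}\Big)_+.
\]
We claim that $d_n(t)\to0$ for every $t\in(0,T]$. Suppose instead that, for some $t$, we have $d_n(t)\geq\delta>0$ along a subsequence. Along it,
\[
\varepsilon\norm{\nabla v_n(t)}_{L^1(B)}\leq\norm{v_n(t)-v(t)}_{L^1(B)}\leq C.
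\]
By Rellich's theorem, a further subsequence of $v_n(t)$ converges in $L^1(B)$ to some $z$. Since $g$ is continuous in time, $\overline u_n(t)\to g(t)+z$ in $L^1(B)$, and we may assume convergence a.e. Then $\beta(\overline u_n(t))\to\beta(g(t)+z)$ a.e.\ in $B$, and \eqref{lim:every-time} forces $\beta(g(t)+z)=\beta(u(t))$ in $B$. Thus $z=v(t)$ in $B$, which contradicts $d_n(t)\geq\delta$.

By dominated convergence $\int_0^Td_n\dd t\to0$, and consequently
\[
\limsup_{n\to\infty}\norm{v_n-v}_{L^1(B\times(0,T))}\leq\varepsilon\sup_n\norm{\nabla v_n}_{L^1(B\times(0,T))}.
\]
The supremum is finite and $\varepsilon$ is arbitrary, so $v_n\to v$ in $L^1(B\times(0,T))$ for every ball $B\subset\Omega$. As $(v_n)$ is bounded in the reflexive space $\Uo$, it follows that $v\in\Uo$ and $v_n\wto v$ in $\Uo$. Passing to a diagonal subsequence, we also have $v_n\to v$ a.e.\ in $\Omega_T$. Lemma \ref{lem:identity} now applies, so $u\in C([0,T];L^q(\Omega))$ and \eqref{eq:identity} holds.

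\medskip
\noindent\textbf{Step 5: Identification of the weak limit.}
Take $k=n$ in \eqref{est:discrete-energy} and let $n\to\infty$. The term with $f$ converges because $v_n\wto v$. The term with $\partial_tg$ converges by \eqref{lim:every-time} and dominated convergence. Moreover, $E(T,u(T))\leq\liminf_nE(T,\overline u_n(T))$ by \eqref{lim:every-time} and Lemma \ref{lem:E}. Comparing with \eqref{eq:identity} for $\tau=T$, we obtain
\begin{align}\label{est:limsup}
\limsup_{n\to\infty}\int_0^T\ip{\cA_n}{\nabla v_n}\dd t\leq\int_0^T\ip{\cA}{\nabla v}\dd t.
\end{align}
We now use Minty's trick \cite{Mi}. For $\xi\in L^{\bp}$ we have $A^g(v_n,\xi)\to A^g(v,\xi)$ in $L^{\bp'}$, by \eqref{est:shift} and dominated convergence. Hence \eqref{cond:monotone} and \eqref{est:limsup} give
\[
0\leq\limsup_{n\to\infty}\int_0^T\ip{\cA_n-A^g(v_n,\xi)}{\nabla v_n-\xi}\dd t\leq\int_0^T\ip{\cA-A^g(v,\xi)}{\nabla v-\xi}\dd t.
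\]
Choose $\xi=\nabla v-\lambda\eta$ with $\eta\in L^{\bp}$, divide by $\lambda>0$ and let $\lambda\to0$. By dominated convergence, $\int_0^T\ip{\cA-A^g(v,\nabla v)}{\eta}\dd t\geq0$. Since $\eta$ is arbitrary,
\[
\cA=A^g(v,\nabla v)=A(x,t,u,\nabla u).
\]

Finally, let $\psi\in\Co(\Omega_T)$. Take $\varphi=\partial_t\psi(\cdot,t)$ in \eqref{eq:integrated} and integrate over $t\in(0,T)$. Since $\int_s^T\partial_t\psi\dd t=-\psi(\cdot,s)$, the term with $u(0)$ vanishes, and Fubini's theorem gives
\[
\int_0^T\ip{\beta(u)}{\partial_t\psi}\dd t=\int_0^T\ip{\cA}{\nabla\psi}-\ip{f}{\psi}\dd s.
\]
This is \eqref{eq:weak}. \qed

\end{document}
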